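\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cp}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\bS}{\mathbf S}
\newcommand{\jn}{\langle n\rangle}
\newcommand{\ui}{u^{\mathrm{in}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Time-Modulated Resonating Micro-Bubbles.\\ Floquet Spectrum and Long-Time Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider acoustic waves in a three-dimensional liquid containing a cluster, or a periodic array, of micro-bubbles whose bulk modulus and mass density vary periodically in time. Such media are usually analysed through a finite system of differential equations built on the capacitance matrix, obtained by expanding each time harmonic at low frequency. We prove that this system, with a radiation term added, governs the wave equation with all of its harmonics. Let $\eps$ be the size of the bubbles. Outside an exponentially thin neighbourhood of the unit disc, the Floquet multipliers of the wave equation are those of the system, up to an $O(\eps^2)$ perturbation of its monodromy matrix. The pressure in the bubbles follows the system for times $o(\eps^{-2})$, far beyond the radiative lifetime $\eps^{-1}$. As an application, we find the threshold for parametric amplification by one bubble. The bubbles are Lipschitz, and no non-trapping condition is imposed. The proof separates the mean pressure in each bubble from a mean-free remainder, and controls the high harmonics through the wave action instead of the energy.
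\end{abstract}

\section{Motivation and Results}

A gas bubble much smaller than the wavelength responds to sound as an oscillator tuned to the Minnaert frequency \cite{AFGLZ}. When its material is modulated in time, this oscillator can be pumped. Arrays of modulated resonators have been proposed as amplifiers and as non-reciprocal devices \cite{AH,ACH,ACHR,HD}. The model is
\begin{equation}\label{phys}
\partial_t(k^{-1}\partial_tu)-\operatorname{div}_y(\rho^{-1}\nabla_yu)=0,\qquad y\in\R^3,
\end{equation}
where $k$ is the bulk modulus and $\rho$ the mass density. We take $k=\rho=1$ in the liquid. The bubbles fill the set $\eps D$, where
$$k=\eps^2/\mu(y/\eps,t),\qquad \rho=\eps^2/a(y/\eps,t).$$
These are the critical scales of \cite{MS}, for which the Minnaert frequency is of order one. In the variable $x=y/\eps$, and with a source term, the equation reads
\begin{equation}\label{main}
\partial_t(\mu_\eps\partial_tu)-\operatorname{div}(a_\eps\nabla u)=F,\qquad
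(\mu_\eps,a_\eps)=\begin{cases}(\mu,\eps^{-2}a)&\text{in the bubbles},\\(\eps^2,1)&\text{in the liquid}.\end{cases}
\end{equation}
It is understood in the weak sense, so $u$ and $a_\eps\partial_\nu u$ are continuous across the interfaces.

Let $D=D_1\cup\dots\cup D_N$, where the $D_i$ are bounded connected Lipschitz domains with disjoint closures and $\R^3\setminus\overline D$ is connected. We treat two geometries together.
\begin{itemize}
\item[(F)] \emph{Finite cluster.} Equation \eqref{main} holds in $\R^3$. We fix a ball $B=\{|x|<R\}$ containing $\overline D$.
\item[(P)] \emph{Crystal.} The medium is periodic in space, $B\supset\overline D$ is an open unit cell, and the fields are $\alpha$-quasi-periodic.
\end{itemize}
The functions $\mu$ and $a$ are real, measurable in $x$, and $2\pi$-periodic and analytic in $t$. Precisely, their Fourier coefficients in $t$ being denoted by $\mu_l$ and $a_l$, we assume
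\begin{equation}\label{hyp}
\lambda^{-1}\le\mu,a\le\lambda,\qquad \|\mu_l\|_{L^\infty(D)}+\|a_l\|_{L^\infty(D)}\le\lambda e^{-\eta_0|l|},\quad l\in\mathbb Z,
\end{equation}
for some $\lambda,\eta_0>0$. The modulation need not be small, and it may depend on $\eps$.

Let $V_i$ be equal to $\delta_{ij}$ on $D_j$ and harmonic in the liquid, decaying in case (F) and quasi-periodic in case (P). Set
$$\Cp_{ij}=\int\nabla V_j\cdot\nabla\overline{V_i}\,dx,\qquad M(t)=\operatorname{diag}\Big(\int_{D_i}\mu(x,t)\,dx\Big),$$
the first integral being over $\R^3$ or over $B$, respectively. Thus $\Cp$ is the capacitance matrix. In case (F) put $q_i=\sum_j\Cp_{ij}$, and in case (P) put $q=0$. The reduced system for the pressures $c(t)\in\C^N$ is
\begin{equation}\label{ode}
(Mc')'+\frac{\eps}{4\pi}\,qq^{\top}c'+\Cp c=f .
\end{equation}
We denote by $\Phi$ its $2N\times2N$ monodromy matrix in the variables $(c,Mc')$.

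A capacitance system of this kind, without the radiation term, was introduced by Ammari and Hiltunen \cite{AH}, and much of the later theory is built on it. Its derivation expands each time harmonic at low frequency. Such an expansion holds only for harmonics of order $|n|\ll1/\eps$. The modulation couples these to all the others, which meet the interior resonances of the bubbles and the waves trapped between them. To our knowledge, three questions have remained open in three dimensions. Does \eqref{main} have Floquet solutions close to the predicted ones? Does it have other instabilities? Do its solutions follow the reduced system over many periods?

To answer them we need some terminology. A number $s$ with $\Re s>0$ is a \emph{Floquet exponent}, and $e^{2\pi s}$ a \emph{multiplier}, if \eqref{main} with $F=0$ has a non-zero solution $e^{st}\phi(x,t)$ with
\begin{equation}\label{class}
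\phi\in H^{1/2}(\T;L^2(B))\cap H^{-1/2}(\T;H^1(B)),\qquad\T=\R/2\pi\mathbb Z .
\end{equation}
The Fourier coefficients of $\phi$ in $t$ are required to lie in $H^1(\R^3)$ in case (F), and to be quasi-periodic in case (P). This class contains all Floquet solutions of finite energy. Multiplicities are those of the poles of the solution operator, see Section \ref{s:spec}.

By a \emph{forced solution} we mean the causal response to a source $F\in C_c^\infty((0,\infty);L^2(D))$ and, in case (F), to an incident pulse $\ui(x,t)=U(\eps x,t)$. Here $U$ is a smooth solution of $U_{tt}=\Delta_yU$ in $\{|y|\le1\}\times\R$, with compact support in $\{t>0\}$. We measure it in the norms
$$|u|_t:=\|u\|_{L^2((t,t+2\pi)\times D)} .$$
Finally, we fix $\sigma_*\ge1$, independent of $\eps$, such that finite-energy solutions are $O(e^{\sigma_*t})$ (see Section \ref{s:wp}) and $\|\Phi\|\le e^{2\pi\sigma_*}$.

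\begin{theorem}\label{T1}
There are $\eps_0,\beta,C_0>0$ such that the following holds for $\eps<\eps_0$. Set
$$\sigma_\eps=e^{-\beta/\eps},\qquad\mathcal P=\big\{\zeta\in\C:\ \|(\zeta-\Phi)^{-1}\|>(C_0\eps^2)^{-1}\big\},$$
the eigenvalues of $\Phi$ being included in $\mathcal P$. The Floquet exponents in the strip $\sigma_\eps<\Re s<\sigma_*+3$ are isolated and of finite multiplicity. Moreover:
\begin{enumerate}
\item Their multipliers belong to $\mathcal P$.
\item Each connected component of $\mathcal P$ whose closure lies in $\{|\zeta|>e^{2\pi\sigma_\eps}\}$ contains as many multipliers as eigenvalues of $\Phi$, both counted with multiplicity.
\item Let $\gamma_\eps$ be the supremum of $\sigma_\eps$ and of the real parts of these exponents. Every forced solution satisfies $|u|_t=O(e^{\sigma t})$ for all $\sigma>\gamma_\eps$. If $\gamma_\eps>\sigma_\eps$, there is a forced solution for which this fails for all $\sigma<\gamma_\eps$.
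\end{enumerate}
\end{theorem}

The set $\mathcal P$ consists of the eigenvalues of the matrices at distance less than $C_0\eps^2$ from $\Phi$. For example, suppose that $\mu$ does not depend on $\eps$ and that \eqref{ode} with $\eps=0$ has a simple multiplier outside the unit circle. Then the wave equation has exactly one multiplier nearby, and \eqref{ode} gives it with an error $O(\eps^2)$.

For the second result, let $g(t)=U(0,t)$ and let $c$ be the causal solution of \eqref{ode} with
\begin{equation}\label{force}
f_i=\int_{D_i}F\,dx+q_ig+\frac{\eps}{4\pi}q_i\Big(\sum_jq_j\Big)g'+\eps P_i\cdot\nabla_yU(0,t),\qquad P_i=-\int_{\partial D}x\,\partial_\nu V_i|_+\,d\sigma .
\end{equation}
The normal $\nu$ points into the liquid, and $U=0$ in case (P). We identify $c$ with the function equal to $c_i(t)$ on $D_i$.

\begin{theorem}\label{T2}
There is $C_1$ such that the following holds for $\eps<\eps_0$. Assume that $\|\Phi^j\|\le\Gamma e^{2\pi\gamma j}$ for all $j\ge0$, where $0\le\gamma\le\sigma_*$ and $1\le\Gamma\le(C_1\eps^2)^{-1}$. Then the forced solution satisfies
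\begin{equation}\label{long}
|u-c|_t\le C\,\Gamma^2\eps^2(1+t)\,e^{(\gamma+C_1\Gamma\eps^2)t}\qquad\text{for all }t\ge0,
\end{equation}
where $C$ depends on $F$ and $U$, but not on $\eps,\Gamma,\gamma$ or $t$.
\end{theorem}

For bounded $\Gamma$, the error is thus $o(e^{\gamma t})$ as long as $t=o(\eps^{-2})$. The radiation term acts on the shorter time scale $\eps^{-1}$, and it decides whether a weak modulation amplifies.

\begin{corollary}\label{cor}
Consider one bubble in case (F), of capacity $\Cp$. Let
$$\mu=\frac{4\Cp}{|D|}\,(1+\eps h\cos t),\qquad h\ge0\text{ fixed},$$
so that the modulation frequency is twice the Minnaert frequency. Let $a$ satisfy \eqref{hyp}, and let $\eps$ be small. If $h<\Cp/4\pi$, the strip of Theorem \ref{T1} contains no exponent. If $h>\Cp/4\pi$, it contains exactly one modulo $i\mathbb Z$, namely
$$s=\frac i2+\frac\eps8\Big(h-\frac{\Cp}{4\pi}\Big)+O(\eps^2).$$
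\end{corollary}

Without the radiation term, \eqref{ode} would predict growth for every $h>0$. We add three comments.
\begin{enumerate}
\item The density does not enter \eqref{ode}. For the transmission problem \eqref{main}, its modulation affects the multipliers and the pressure only within the errors stated above.
\item In case (P) all constants are uniform in $\alpha$, including $\alpha=0$. The momentum gaps of the reduced system, where it has multipliers at a fixed distance outside the unit circle, therefore persist for the wave equation.
\item We claim nothing about exponents with $\Re s\le\sigma_\eps$. Our bounds concern the $L^2$ norm of the pressure, and the Floquet solutions are constructed in the class \eqref{class}. We do not bound the energy, which can grow along rays in a time-periodic medium \cite{CR}.
\end{enumerate}

For bubbles that are not modulated, the time-domain expansion is due to Mukherjee and Sini \cite{MS}, and long times were treated by Li and Sini \cite{LS}. The rank-one radiative correction to the capacitance matrix is known in that setting \cite{FA1}. For modulated media, the one-dimensional problem is studied in \cite{ACHR} and small scatterers in \cite{HD}. Feppon and Ammari \cite{FA2} consider the different regime of a fast modulation. Energy estimates and truncated harmonic systems are discussed in \cite{NHA}. Exponential growth for specially constructed time-periodic coefficients was proved in \cite{CR,CPR}.

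Our starting point is the idea of \cite{MS}. A critically scaled bubble is described by one scalar function of time, which obeys an oscillator equation. The mean-free remainder is controlled by an a priori estimate in the Laplace domain, in the manner of \cite{BH,Lu}. With modulated coefficients, the usual multiplier $\partial_tu$ gives such an estimate only for large $\Re s$, to the right of the exponents we are looking for. We replace it by the sign of the time frequency. This is the balance of wave action behind the Manley--Rowe relations \cite{MR}. A similar multiplier is classical for parabolic problems \cite{Ka}. The error it produces is concentrated on the low harmonics, and these are separated from the resonant ones by an elliptic zone of width $\sim1/\eps$. Weights of Agmon type \cite{Ag} across this zone close the estimate down to $\Re s=e^{-\beta/\eps}$.

Section \ref{s:proof} derives the results from two propositions, which are proved in Section \ref{s:apr}. Section \ref{s:app} contains the proofs of two auxiliary lemmas. Unless stated otherwise, the constants $C$ depend only on the geometry, on $\lambda$ and $\eta_0$, and on $\sigma_*$.

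\section{Proofs of the Main Results}\label{s:proof}

\subsection{Function Spaces}

Let $H=H^1(B)$ in case (F), and let $H$ be its quasi-periodic subspace in case (P). For $\Re z>0$ or $z=0$, define on $H$ the form
$$e_z(u,v)=\int_{B\setminus D}(\nabla u\cdot\nabla\bar v+z^2u\bar v)\,dx+\langle\Lambda(z)u,v\rangle_{\partial B}.$$
In case (F), $\Lambda(z)\varphi=-\partial_rW|_{\partial B}$, where $W$ is the decaying solution of $(z^2-\Delta)W=0$ outside $B$ with trace $\varphi$. We also put $\dot e(u,v)=|\partial B|^{-1}\int_{\partial B}u\int_{\partial B}\bar v$. In case (P), $\Lambda=0$ and $\dot e=0$. In both cases $e_0$ is Hermitian, and
\begin{equation}\label{cap}
e_0(V_j,V_i)=\Cp_{ij},\qquad\dot e(V_j,V_i)=\frac{q_iq_j}{4\pi}.
\end{equation}
For the second identity in case (F), note that the mean of $V_i$ on $\partial B$ is $q_i/(4\pi R)$.

\begin{lemma}\label{L:ext}
The form $e_z$ is holomorphic for $\Re z>0$, and
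\begin{gather}
\Re e_z(u,u)\ge\|\nabla u\|_{B\setminus D}^2-|z|^2\|u\|_{B\setminus D}^2,\label{E1}\\
\operatorname{sgn}(\Im z)\,\Im e_z(u,u)\ge2\Re z\,|\Im z|\,\|u\|^2_{B\setminus D},\label{E2}\\
|e_z(u,v)-e_0(u,v)-z\dot e(u,v)|\le C|z|^2\|u\|_{H^1(B)}\|v\|_{H^1(B)}.\label{E3}
\end{gather}
\end{lemma}
\noindent The proof is in Section \ref{s:ext}. Here and below, $\|\cdot\|_G$ is the $L^2$ norm on $G$.

We write each $u\in H$ as $u=cV+w$, where $c_i$ is the mean of $u$ on $D_i$ and $cV=\sum_ic_iV_i$. Then $w$ is \emph{mean-free}: its mean on each $D_i$ is zero. Put
$$|w|_\sharp^2=\eps^{-2}\|\nabla w\|_D^2+\|\nabla w\|_{B\setminus D}^2 .$$
We have
\begin{equation}\label{poinc}
\|w\|_{H^1(D)}\le C\eps|w|_\sharp,\qquad\|w\|_{H^1(B)}\le C|w|_\sharp,\qquad|e_0(V_i,w)|\le C\eps|w|_\sharp .
\end{equation}
The first two bounds are Poincar\'e inequalities. The third follows from the first, because $V_i$ is harmonic in the liquid and so $e_0(V_i,w)$ depends only on $w|_D$.

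We identify a periodic function of $t$ with its sequence of Fourier coefficients $u=(u_n)_{n\in\mathbb Z}$, and write $u_n=c_nV+w_n$. On sequences, $\langle\cdot,\cdot\rangle_D$ and $\|\cdot\|_D$ refer to $\ell^2(\mathbb Z;L^2(D))$, and $\mu$ and $a$ act by convolution. A sequence is \emph{finite} if only finitely many of its terms are non-zero. Let $\jn=1+|n|$. For a positive weight $p=(p_n)$, set
$$\|u\|_{[p]}^2=\sum_np_n^2\big(\jn^2|c_n|^2+|w_n|_\sharp^2\big),\qquad\|F\|_{[p]}^*=\sup\big\{|F(v)|:\ v\text{ finite},\ \|v\|_{[1/p]}\le1\big\},$$
where $F$ is an antilinear functional. The \emph{action} $\A$ and the space $X$ are defined by
$$\A(u)^2=\sum_n\jn\|u_n\|_m^2,\qquad\|u_n\|_m^2=\|u_n\|_D^2+\eps^2\|u_n\|_{B\setminus D}^2,\qquad\|u\|_X^2=\A(u)^2+\|u\|^2_{[\jn^{-1/2}]}.$$
For fixed $\eps$, this is the space in \eqref{class}. We write $X^*$ for its antidual.

\subsection{Reduction to the Low Harmonics of the Mean Pressure}

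For a causal function $u$ of exponential growth, and for $s=\sigma+i\theta$ with $\sigma$ large, the Floquet--Laplace transform and its inverse are
\begin{equation}\label{FL}
\hat u(s,t)=\sum_{j\in\mathbb Z}u(t+2\pi j)e^{-s(t+2\pi j)},\qquad u(t)=\int_{-1/2}^{1/2}e^{st}\hat u(s,t)\,d\theta .
\end{equation}
Put $s_n=s+in$, $(\bS u)_n=s_nu_n$ and $(\bS^*u)_n=\bar s_nu_n$. The transform turns the left-hand sides of \eqref{main} and \eqref{ode} into the forms
\begin{align*}
b_s(u,v)&=\langle\mu\bS u,\bS^*v\rangle_D+\eps^{-2}\langle a\nabla u,\nabla v\rangle_D+\sum_ne_{\eps s_n}(u_n,v_n),\\
o_s(c,\tilde c)&=\langle M\bS c,\bS^*\tilde c\rangle+\sum_n\Big(\Cp c_n+\frac{\eps s_n}{4\pi}qq^\top c_n\Big)\cdot\overline{\tilde c_n}.
\end{align*}
Thus $s$ is a Floquet exponent exactly when some non-zero $u\in X$ satisfies $b_s(u,v)=0$ for all finite $v$. We work in the rectangle
$$\Sigma=\{s:\ \sigma_\eps<\Re s<\sigma_*+3,\ |\Im s|<1\}.$$
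A functional $f$ on $\C^N$-valued sequences is normed like the functional $cV+w\mapsto f(c)$. We say that a pair $(F,f)$ is \emph{admissible of size} $Q$ if, for all finite $c$ and all finite mean-free $w$,
\begin{equation}\label{adm}
\|F\|^*_{[\jn^6]}+\|f\|^*_{[\jn^6]}\le Q,\qquad|F(w)|\le Q\eps\|w\|_{[1/\jn]},\qquad|F(cV)-f(c)|\le Q\eps^2\|cV\|_{[1]}.
\end{equation}

\begin{lemma}\label{L:src}
Let $u$ be a forced solution and let $f$ be given by \eqref{force}. There is a holomorphic family $F_s\in X^*$, $s\in\Sigma$, with the following properties.
\begin{enumerate}
\item For $\Re s>\sigma_*$, the transform $\hat u(s)$ agrees in $D$ with an element of $X$ that solves $b_s(\cdot,v)=F_s(v)$ for all finite $v$.
\item The pair $(F_s,\hat f(s))$ is admissible, with a size independent of $\eps$ and $s$.
\item Replacing $s$ by $s+i$ shifts the harmonics of $F_s$ by one.
\end{enumerate}
\end{lemma}
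\noindent The proof is in Section \ref{s:wp}.

An integer $n_0$, independent of $\eps$, will be fixed in Section \ref{s:apr}. The \emph{low means} of $u$ are the vector $(c_n)_{|n|\le n_0}\in Z:=\C^{N(2n_0+1)}$. Let $X_0\subset X$ be the subspace on which they vanish. The main a priori estimate says that the low means determine all the rest.

\begin{proposition}\label{P1}
Let $\eps$ be small and $s\in\Sigma$. For $\xi\in Z$ and $F\in X^*$, there is a unique $u=u(\xi,F)\in X$ with low means $\xi$ such that $b_s(u,v)=F(v)$ for all finite $v\in X_0$. It depends holomorphically on $s$, and
$$\|u\|_X\le\frac{C}{\Re s}\big(|\xi|+\|F\|_{X^*}\big).$$
\end{proposition}
\noindent The proof is in Section \ref{s:P1}. The remaining equations are measured by the defect $d(\xi,F)\in Z$, defined by
$$d(\xi,F)\cdot\overline{\xi'}=b_s(u(\xi,F),\xi'V)-F(\xi'V),\qquad\xi'\in Z .$$
We write $d(\xi,0)=T(s)\xi$. The solutions of the full problem in $X$ are then the $u(\xi,F)$ with
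\begin{equation}\label{red}
T(s)\xi+d(0,F)=0 .
\end{equation}
The same construction for $o_s$, on the space $H^1(\T;\C^N)$, gives $c^o(\xi,f)$, $d^o(\xi,f)$ and $T^o(s)$.

\begin{proposition}\label{P2}
Let $\eps$ be small and $s\in\Sigma$. Assume either that $F=f=0$ and $Q=0$, or that $\Re s\ge\eps^2$ and $(F,f)$ is admissible of size $Q$. Then $c^o$ is well defined and holomorphic in $s$, and
\begin{gather*}
\|c^o(\xi,f)V\|_{[1]}+|d^o(\xi,f)|\le C(|\xi|+Q),\\
\|u(\xi,F)-c^o(\xi,f)V\|_D+|d(\xi,F)-d^o(\xi,f)|\le C\eps^2(|\xi|+Q).
\end{gather*}
\end{proposition}
\noindent The proof is in Section \ref{s:P2}.

\subsection{Proof of Theorem \ref{T1}}\label{s:spec}

Let $\varrho(s)=\|(e^{2\pi s}-\Phi)^{-1}\|$. This function is bounded below on $\Sigma$ by a positive constant. Suppose that $c$ is periodic and solves $o_s(c,\cdot)=f$, with $f\in L^2(\T;\C^N)$. Let $Y(t)\in\C^{2N}$ be the state of $e^{st}c(t)$, and let $\Phi(t,t')$ be the propagator of \eqref{ode}. Variation of constants gives
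\begin{equation}\label{voc}
(e^{2\pi s}-\Phi)Y(0)=\int_0^{2\pi}\Phi(2\pi,t)\binom{0}{e^{st}f(t)}dt .
\end{equation}
When $f$ is a trigonometric polynomial with coefficients $\xi'\in Z$, the low harmonics of $c$ are $T^o(s)^{-1}\xi'$. This and Proposition \ref{P2} yield
\begin{equation}\label{TT}
\|T^o(s)^{-1}\|\le C\varrho(s),\qquad\|T(s)-T^o(s)\|\le C\eps^2 .
\end{equation}
Choose $C_0$ so large that $\|(T^o)^{-1}(T-T^o)\|\le1/2$ whenever $e^{2\pi s}\notin\mathcal P$. At such points $T(s)$ is invertible. By \eqref{red}, the exponents in $\Sigma$ are the zeros of $\det T$, which proves part 1. The function $\det T$ is holomorphic, and it does not vanish for $\Re s>\sigma_*+1$. Its zeros are therefore isolated, and the solution operator
$$\mathcal R(s)F=u\big(-T(s)^{-1}d(0,F),\,F\big)$$
is meromorphic.

The \emph{multiplicity} of an exponent $s_0$ is the dimension of the space of singular parts at $s_0$ of the functions $\mathcal R(s)F(s)$, where $F(s)$ ranges over holomorphic germs. It does not change under $s_0\mapsto s_0+i$. The singular part of $u(\xi(s),F(s))$ and that of $\xi(s)$ determine each other. Moreover, $d(0,F(s))$ ranges over all holomorphic germs in $Z$, as we see by taking $F(v)$ to depend only on the low means of $v$. By the Smith normal form, the multiplicity is thus the order of $s_0$ as a zero of $\det T$.

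The same argument applies to $o_s$ and $T^o$. The right-hand side of \eqref{voc} also ranges over all holomorphic germs in $\C^{2N}$, since a suitable force steers \eqref{ode} from rest to any state in one period. Hence $\det T^o$ and $\det(e^{2\pi s}-\Phi)$ have the same zeros, with the same orders.

Since $\|(\zeta-\Phi)^{-1}\|\le C\operatorname{dist}(\zeta,\operatorname{spec}\Phi)^{-2N}$ for bounded $\zeta$, the components of $\mathcal P$ have diameter $O(\eps^{1/N})$. A component as in part 2 therefore lifts, under $s\mapsto e^{2\pi s}$, to an open set compactly contained in $\Sigma$. On the boundary of this set, $T^o+\tau(T-T^o)$ is invertible for all $\tau\in[0,1]$. So $\det T$ and $\det T^o$ have the same number of zeros inside, which proves part 2.

For part 3, let $\gamma_\eps<\sigma<\sigma_*+3$. By Lemma \ref{L:src}, $\mathcal R(s)F_s$ continues $\hat u(s)|_D$ holomorphically to $\Re s\ge\sigma$. By uniqueness, $e^{st}\mathcal R(s)F_s$ takes the same values on the lines $\Im s=\pm1/2$. We may thus move the segment of integration in \eqref{FL} to $\Re s=\sigma$, and we obtain
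\begin{equation}\label{shift}
u(t)=\int_{-1/2}^{1/2}e^{st}\,\mathcal R(s)F_s\,d\theta\quad\text{in }D,\qquad s=\sigma+i\theta .
\end{equation}
Hence $|u|_t=O(e^{\sigma t})$.

If $\gamma_\eps>\sigma_\eps$, there is an exponent $s_0\in\Sigma$ with $\Re s_0=\gamma_\eps$. Pick $\xi'\in Z$ outside the range of $T(s_0)$, and $\chi\in C_c^\infty(0,\infty)$ with $\sum_j\chi(t+2\pi j)=1$. Take $U=0$ and
$$F=\chi(t)e^{s_0t}\sum_{|n|\le n_0}\sum_{i=1}^N\xi'_{n,i}\,e^{int}\,\frac{\mathbf 1_{D_i}(x)}{|D_i|}.$$
At $s=s_0$ the transform of $F$ vanishes on $X_0$, and $d(0,F_{s_0})=-\xi'$. Suppose that $|u|_t=O(e^{\sigma t})$ for some $\sigma\in(\sigma_\eps,\gamma_\eps)$. Then the low means $\xi(s)$ of $\hat u(s)$ are holomorphic for $\Re s>\sigma$. They satisfy \eqref{red} for $\Re s>\sigma_*$, and hence at $s_0$ by analytic continuation. This gives $T(s_0)\xi(s_0)=\xi'$, a contradiction. \qed

\subsection{Proof of Theorem \ref{T2}}

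Expanding the resolvent of $\Phi$ in a Neumann series and using Parseval's identity, we find for $\gamma<\sigma<\sigma_*+3$ that
\begin{equation}\label{rho}
\varrho(\sigma+i\theta)\le\frac{C\Gamma}{\sigma-\gamma},\qquad\int_{-1/2}^{1/2}\varrho(\sigma+i\theta)^2\,d\theta\le\frac{C\Gamma^2}{\sigma-\gamma}.
\end{equation}
Fix $t\ge0$ and set $\sigma=\gamma+C_1\Gamma\eps^2+(1+t)^{-1}$. If $C_1\ge1$ is large, then $\eps^2\varrho(s)$ is as small as we wish for $\Re s\ge\sigma$. In particular there is no exponent there, and \eqref{shift} holds.

On $\Re s=\sigma$, let $\xi$ and $\xi^o$ be the low means of $\mathcal R(s)F_s$ and of $\hat c(s)$. Then $d(\xi,F_s)=0$ and $d^o(\xi^o,\hat f)=0$. Proposition \ref{P2} and \eqref{TT} give $|\xi^o|\le C\varrho$, and also
$$|T^o(\xi-\xi^o)|=|d^o(\xi,\hat f)-d(\xi,F_s)|\le C\eps^2(|\xi|+1).$$
It follows that $|\xi|\le C\varrho$ and $|\xi-\xi^o|\le C\eps^2\varrho^2$. Applying Proposition \ref{P2} again,
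$$\|\mathcal R(s)F_s-\hat c(s)V\|_D\le\|u(\xi,F_s)-c^o(\xi,\hat f)V\|_D+\|c^o(\xi-\xi^o,0)V\|_D\le C\eps^2\varrho^2 .$$
Subtract the inversion formula for $c$ from \eqref{shift} and use \eqref{rho}. The result is
$$|u-c|_t\le Ce^{\sigma t}\,\frac{\eps^2\Gamma^2}{\sigma-\gamma},$$
which implies \eqref{long}. \qed

\subsection{Proof of Corollary \ref{cor}}

Here $q=\Cp$ and $M=4\Cp(1+\eps h\cos t)$. In the variables $Y=(c,Mc'/2\Cp)$, the homogeneous system \eqref{ode} is
$$Y'=\big(K+\eps E(t)+O(\eps^2)\big)Y,\qquad K=\frac12\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad E=\begin{pmatrix}0&-\frac h2\cos t\\0&-\frac{\Cp}{16\pi}\end{pmatrix}.$$
Since $e^{2\pi K}=-I$, the monodromy matrix is $-(I+2\pi\eps\bar E)+O(\eps^2)$, where
$$\bar E=\frac1{2\pi}\int_0^{2\pi}e^{-tK}E(t)e^{tK}dt=-\begin{pmatrix}\Cp/32\pi&h/8\\h/8&\Cp/32\pi\end{pmatrix}.$$
This matrix is symmetric. Hence $\mathcal P$ lies in two discs of radius $O(\eps^2)$ centred at
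$$-1-2\pi\eps\Big(-\frac{\Cp}{32\pi}\pm\frac h8\Big),$$
and for $h>0$ each disc contains one eigenvalue of $\Phi$. If $h<\Cp/4\pi$, both discs lie inside the unit circle. If $h>\Cp/4\pi$, one lies inside it and the other lies in $\{|\zeta|>e^{2\pi\sigma_\eps}\}$. Parts 1 and 2 of Theorem \ref{T1} give the result. \qed

\section{A Priori Estimates}\label{s:apr}

\subsection{Preliminaries}

Call a weight $p$ \emph{slow} if $|\log p_{n+1}-\log p_n|\le\eta$ for all $n$. By \eqref{hyp}, the norm of $p\mu p^{-1}-\mu$ on $\ell^2(\mathbb Z;L^2(D))$ is then at most $\lambda\sum_le^{-\eta_0|l|}(e^{\eta|l|}-1)$. We fix $\eta\in(0,\eta_0/2]$ so small that, for every slow weight,
\begin{equation}\label{slow}
\|p\mu p^{-1}\|\le2\lambda,\qquad\Re\langle p\mu p^{-1}v,v\rangle_D\ge\frac1{2\lambda}\|v\|_D^2 .
\end{equation}
The same bounds hold for $a$. Each power $\jn^j$ is equivalent to the slow weight $(1+|j|/\eta+|n|)^j$, and we make this replacement whenever a slow weight is needed.

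We shall choose $n_0$ large, then $\eta_1>0$ small, and finally $\eps_0$ small. We set
$$n_1=\lfloor\eta_1/\eps\rfloor,\qquad\beta=\eta\eta_1/4 .$$
For small $\eps$ we then have $\sigma_\eps\ge e^{-\eta n_1/2}$. Throughout this section $s=\sigma+i\theta\in\Sigma$, so that $|s_n|\le C\jn$. We write $u^{\rm lo}$ and $u^{\rm hi}$ for the parts of $u$ with $|n|\le n_1$ and $|n|>n_1$.

Our first inequality shows that the problem is elliptic on $X_0$ for $|n|\le n_1$. The means and the mean-free parts contribute with opposite signs, so we test with
$$\tilde u=u-2c^{\rm lo}V .$$

\begin{lemma}\label{L:ell}
For every finite $u\in X_0$ and every slow weight $p$,
\begin{equation}\label{ell}
\|u\|_{[p]}^2\le C\,|b_s(u,p^2\tilde u)|+C\sum_{|n|>n_1}p_n^2\jn^2\|u_n\|_m^2 .
\end{equation}
\end{lemma}

\begin{proof}
Replacing $u$ by $pu$ reduces the claim to the case $p=1$, with $\mu$ and $a$ replaced by their conjugates under $p$. We use only the bounds \eqref{slow} for these operators, and keep their names. Put
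$$I_1=\sum_{|n|\le n_1}\jn^2|c_n|^2,\qquad I_2=\sum_n|w_n|_\sharp^2,\qquad I_3=\sum_{|n|>n_1}\jn^2\|u_n\|_m^2 .$$
We estimate the real part of each term of $b_s(u,\tilde u)$. The constants in this proof do not depend on $n_0$ or $\eta_1$.

\emph{Interior gradient term.} Since $\nabla V_i=0$ in $D$, this term is at least $(2\lambda\eps^2)^{-1}\|\nabla w\|_D^2$.

\emph{Interior mass term.} In $D$ we have $u=c^{\rm lo}+r$ and $\tilde u=-c^{\rm lo}+r$, with $r=w^{\rm lo}+u^{\rm hi}$. On the support of $c$ we have $s_n=in(1+O(1/n_0))$. For large $n_0$, this gives
\begin{equation}\label{negc}
-\Re\langle\mu\bS c^{\rm lo},\bS^*c^{\rm lo}\rangle_D\ge C^{-1}I_1 .
\end{equation}
By \eqref{poinc}, and since $\eps\jn\le2\eta_1$ for $|n|\le n_1$, we have $\|\jn r\|_D^2\le C\eta_1^2I_2+I_3$. Young's inequality shows that the mass term is at least $C^{-1}I_1-C\eta_1^2I_2-CI_3$.

\emph{Exterior terms with $|n|\le n_1$.} Here $|\eps s_n|\le2\eta_1$ for small $\eps$. Since $e_0$ is Hermitian,
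$$\Re e_0(c_nV+w_n,-c_nV+w_n)=e_0(w_n,w_n)-e_0(c_nV,c_nV).$$
By \eqref{E3} and \eqref{poinc}, the $n$-th term is at least
$$\|\nabla w_n\|_{B\setminus D}^2-C|c_n|^2-C\eta_1|w_n|_\sharp^2 .$$

\emph{Exterior terms with $|n|>n_1$.} Here $\tilde u_n=u_n$, and $|c_n|\le C\|u_n\|_D$. By \eqref{E1}, the $n$-th term is at least
$$\tfrac12\|\nabla w_n\|_{B\setminus D}^2-C\jn^2\|u_n\|_m^2 .$$

Adding these bounds, we obtain
$$\Re b_s(u,\tilde u)\ge\big(C^{-1}-Cn_0^{-2}\big)I_1+\big(C^{-1}-C\eta_1\big)I_2-CI_3 .$$
Take $n_0$ large and $\eta_1$ small. Since $\|u\|_{[1]}^2\le I_1+I_2+CI_3$, the lemma follows.
\end{proof}

The last term in \eqref{ell} contains the resonant harmonics. We control it by the balance of action. Split $u=u^++u^0+u^-$ according as $n>n_0$, $|n|\le n_0$ or $n<-n_0$.

\begin{lemma}\label{L:act}
For every finite $u$,
\begin{equation}\label{act}
\sigma\A(u)^2\le C\,|b_s(u,u^+-u^-)|+C\|u\|^2_{[e^{-\eta|n|}]} .
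\end{equation}
\end{lemma}

\begin{proof}
Let $\mathbf N$ denote multiplication by $n+\theta$, so that $\bS=\sigma+i\mathbf N$. Since $\mu$ and $a$ are self-adjoint, the interior gradient term of $b_s(u^+,u^+)$ is real, and
$$\Im\langle\mu\bS u^+,\bS^*u^+\rangle_D=2\sigma\Re\langle\mu\mathbf Nu^+,u^+\rangle_D .$$
For large $n_0$, the weight $p_n=(\max(n,n_0+1)+\theta)^{-1/2}$ is slow. With $v=p^{-1}u^+$, the last scalar product equals $\langle p\mu p^{-1}v,v\rangle_D$. We apply \eqref{slow} to it, and \eqref{E2} to the exterior terms. The same argument applies to $u^-$, and we find
$$\pm\Im b_s(u^\pm,u^\pm)\ge C^{-1}\sigma\A(u^\pm)^2 .$$

The rest of $b_s(u,u^+-u^-)$ consists of interior terms that couple indices $n$ and $l$ in different blocks. For such indices, $|n-l|\ge|n|+|l|-2n_0$. By \eqref{hyp}, these terms are bounded by
$$C\Big(\sum_ne^{-\eta_0|n|}\big(\jn\|u_n\|_D+\eps^{-1}\|\nabla u_n\|_D\big)\Big)^2\le C\|u\|^2_{[e^{-\eta|n|}]},$$
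where we used $\eta\le\eta_0/2$. The last expression also bounds $\sigma\A(u^0)^2$. Taking imaginary parts gives \eqref{act}.
\end{proof}

\subsection{Proof of Proposition \ref{P1}}\label{s:P1}

By \eqref{hyp} and \eqref{E3},
\begin{equation}\label{xi}
\|b_s(\xi V,\cdot)\|^*_{[e^{\eta|n|}]}\le C|\xi|,\qquad|b_s(u,\xi V)|\le C\|u\|_X|\xi| .
\end{equation}
Subtracting $\xi V$, we may therefore assume that $\xi=0$. Let $X_0^L$ be the subspace of $X_0$ formed by the sequences supported in $|n|\le L$.

\emph{Step 1: an estimate uniform in $L$.} Suppose that $u\in X_0^L$ satisfies $b_s(u,v)=F(v)$ for all $v\in X_0^L$, and write $\|F\|=\|F\|_{X^*}$. If $p_n\le C\jn^{-1/2}$, then $\|p^2\tilde u\|_X\le C\|u\|_{[p]}$. For slow weights with this property, Lemma \ref{L:ell} gives
\begin{equation}\label{ell2}
\|u\|_{[p]}^2\le C\|F\|^2+C\sup_{|n|>n_1}\big(p_n^2\jn\big)\,\A(u)^2 .
\end{equation}
We use \eqref{ell2} twice. With $p$ equivalent to $\jn^{-1/2}$, it yields
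\begin{equation}\label{XA}
\|u\|_X\le C\big(\|F\|+\A(u)\big).
\end{equation}
Next take
$$p_n=\begin{cases}e^{-\eta|n|},&|n|\le n_1,\\e^{-\eta n_1}(n_1/|n|)^{1/2},&|n|>n_1 .\end{cases}$$
For small $\eps$ this weight is slow, and $e^{-\eta|n|}\le p_n\le C\jn^{-1/2}$. Hence
$$\|u\|^2_{[e^{-\eta|n|}]}\le C\|F\|^2+Cn_1e^{-2\eta n_1}\A(u)^2 .$$
Insert this and \eqref{XA} in Lemma \ref{L:act}. We obtain
$$\sigma\A(u)^2\le C\|F\|\A(u)+C\|F\|^2+Cn_1e^{-2\eta n_1}\A(u)^2 .$$
Since $\sigma>e^{-\eta n_1/2}$, the last term is absorbed by the left-hand side. With \eqref{XA}, we conclude that
\begin{equation}\label{unif}
\|u\|_X\le C\sigma^{-1}\|F\|_{X^*} .
\end{equation}

\emph{Step 2: existence.} On $X_0^L$, the form $b_s$ is a compact perturbation of a coercive form, by \eqref{E1} and Rellich's theorem. By \eqref{unif} and the Fredholm alternative, the truncated problem has a unique solution $u^L$, holomorphic in $s$. For finite $v$, the functional $b_s(\cdot,v)$ is continuous on $X$. So any weak limit point of $(u^L)$ solves the problem and satisfies \eqref{unif}.

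\emph{Step 3: uniqueness.} Let $u\in X_0$ solve the problem with $F=0$. Let $\chi_L(n)=\chi(n/L)$, where $\chi$ is a Lipschitz function equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. The finite sequence $\chi_Lu$ solves the problem with the source
$$F_L(v)=\langle[\mu,\chi_L]\bS u,\bS^*v\rangle_D+\eps^{-2}\langle[a,\chi_L]\nabla u,\nabla v\rangle_D .$$
Uniformly in $L$, we have
$$\jn^{1/2}\langle l\rangle^{1/2}|\chi_L(n)-\chi_L(l)|\le C\langle n-l\rangle^2 .$$
By \eqref{hyp}, the operators $\jn^{1/2}[\mu,\chi_L]\jn^{1/2}$ and $\jn^{1/2}[a,\chi_L]\jn^{1/2}$ are therefore uniformly bounded, and by dominated convergence they tend to zero strongly. The norms of $\jn^{-1/2}\bS u$ and $\eps^{-1}\jn^{-1/2}\nabla u$ on $D$ are bounded by $C\|u\|_X$, and likewise for $v$. Hence $\|F_L\|_{X^*}\to0$, and \eqref{unif} gives $u=0$.

By uniqueness, the whole sequence $u^L$ converges weakly. It is holomorphic in $s$ and uniformly bounded, so its limit is holomorphic. \qed

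\subsection{Proof of Proposition \ref{P2}}\label{s:P2}

The argument for \eqref{negc} shows, after increasing $n_0$ if necessary, that
\begin{equation}\label{ocoer}
-\Re o_s(c,c)\ge C^{-1}\|cV\|_{[1]}^2\qquad\text{if }c_n=0\text{ for }|n|\le n_0 .
\end{equation}
The form $o_s$ is bounded in the same norm. The Lax--Milgram lemma gives the existence and holomorphy of $c^o$, together with the first estimate. For the second estimate, put $Q'=|\xi|+Q$.

\emph{Step 1: removal of the high harmonics.} Let $p_n=e^{\eta|n|}$ if $F=f=0$, and let $p$ be a slow weight equivalent to $\jn^6$ otherwise. In both cases, the lower bound on $\sigma$ gives
\begin{equation}\label{tail}
\sigma^{-1}\sup_{|n|>n_1}\frac{\jn^{3/2}}{p_n}\le C\eps^2 .
\end{equation}
Let $u^1=c^1V+w^1\in\xi V+X_0^{n_1}$ solve $b_s(u^1,v)=F(v)$ for all $v\in X_0^{n_1}$. For $u^1-\xi V$, the last term of \eqref{ell} vanishes. With \eqref{xi}, we get
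\begin{equation}\label{u1}
\|u^1\|_{[p]}\le CQ' .
\end{equation}
The difference $u(\xi,F)-u^1$ belongs to $X_0$ and solves the problem with the source $v\mapsto F(v^{\rm hi})-b_s(u^1,v^{\rm hi})$. Only interior terms occur in $b_s(u^1,v^{\rm hi})$. By \eqref{slow} and \eqref{u1}, this source is bounded by $CQ'\|v^{\rm hi}\|_{[\jn/p]}$. Proposition \ref{P1} and \eqref{tail} now give
\begin{equation}\label{rem}
\|u(\xi,F)-u^1\|_X\le C\eps^2Q' .
\end{equation}

\emph{Step 2: the mean-free part.} Let $c$, $\tilde c$ and a mean-free $w$ be supported in $|n|\le n_1$. From \eqref{cap}, \eqref{E3}, \eqref{poinc} and \eqref{slow}, we have
\begin{align}
|b_s(cV,\tilde cV)-o_s(c,\tilde c)|&\le C\eps^2\|cV\|_{[1]}\|\tilde cV\|_{[1]},\label{cc}\\
|b_s(cV,w)|&\le C\eps\|cV\|_{[\jn^2]}\|w\|_{[1/\jn]},\label{cw}\\
|b_s(w,\tilde cV)|&\le C\eps\|w\|_{[\jn]}\|\tilde cV\|_{[1]}.\label{wc}
\end{align}
Indeed, the interior gradient term vanishes in all three. In \eqref{cc}, the mass terms cancel exactly and only the remainder of \eqref{E3} is left. In \eqref{cw} and \eqref{wc}, the factor $\eps$ comes from \eqref{poinc} for the mass term and for $e_0$, and from $|\eps s_n|\le C\eps\jn$ for $e_{\eps s_n}-e_0$.

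Apply Lemma \ref{L:ell} to $w^1$, with a slow weight $\omega$ equivalent to $\jn$. The test function $\omega^2w^1$ lies in $X_0^{n_1}$. By \eqref{adm}, \eqref{u1} and \eqref{cw},
$$\|w^1\|_{[\jn]}^2\le C\,\big|F(\omega^2w^1)-b_s(c^1V,\omega^2w^1)\big|\le C\eps Q'\|w^1\|_{[\jn]} .$$
Together with \eqref{poinc}, this gives
\begin{equation}\label{w1}
\|w^1\|_{[\jn]}\le C\eps Q',\qquad\|w^1\|_D\le C\eps^2Q' .
\end{equation}

\emph{Step 3: the means.} For $\tilde c$ supported in $|n|\le n_1$, the bounds \eqref{adm}, \eqref{cc}, \eqref{wc} and \eqref{w1} give
\begin{equation}\label{means}
o_s(c^1,\tilde c)-f(\tilde c)=\big[b_s(u^1,\tilde cV)-F(\tilde cV)\big]+O\big(\eps^2Q'\|\tilde cV\|_{[1]}\big).
\end{equation}
The bracket vanishes when $\tilde c_n=0$ for $|n|\le n_0$. For $\tilde c$ supported in $|n|>n_1$, the left-hand side of \eqref{means} is $\langle M\bS c^1,\bS^*\tilde c\rangle-f(\tilde c)$. By \eqref{adm}, \eqref{tail} and \eqref{u1}, this is also $O(\eps^2Q'\|\tilde cV\|_{[1]})$. The sequences $c^1$ and $c^o(\xi,f)$ have the same low harmonics, so \eqref{ocoer} yields
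\begin{equation}\label{c1}
\|(c^1-c^o(\xi,f))V\|_{[1]}\le C\eps^2Q' .
\end{equation}
The bound on $\|u(\xi,F)-c^o(\xi,f)V\|_D$ follows from \eqref{rem}, \eqref{w1} and \eqref{c1}. Finally, take $\tilde c\in Z$ in \eqref{means}. By \eqref{c1}, we may replace $c^1$ by $c^o(\xi,f)$ on the left. By \eqref{xi} and \eqref{rem}, we may replace $u^1$ by $u(\xi,F)$ on the right. This gives the bound on $d-d^o$. \qed

\section{Appendix}\label{s:app}

\subsection{Well-posedness and the Sources: Proof of Lemma \ref{L:src}}\label{s:wp}

The scattered field $u-\ui$ solves \eqref{main} with zero initial data. Its source is supported in $\overline D$, and is smooth and compactly supported in time with values in $H^{-1}$. The variational theory of second-order evolution equations \cite[Chapter XVIII]{DL} gives a unique finite-energy solution. Once the source has stopped, the energy $\mathcal E=\int(\mu_\eps|u_t|^2+a_\eps|\nabla u|^2)\,dx$ of this solution satisfies
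$$\mathcal E'=\int_D\big(-\mu_t|u_t|^2+\eps^{-2}a_t|\nabla u|^2\big)dx\le C\mathcal E,$$
with $C$ independent of $\eps$. This fixes $\sigma_*$. For $\Re s>\sigma_*$, the transform $\hat u(s)$ lies in $H^1(\T;L^2(B))\cap L^2(\T;H)\subset X$.

By linearity, we treat $F$ and $U$ separately. For $F$, set $F_s(v)=\langle\hat F(s),v\rangle_D$. The harmonics $\hat F_n(s)$ decay faster than any power of $\jn$, uniformly on $\Sigma$. The second condition in \eqref{adm} follows from \eqref{poinc}, and in the third the left-hand side is zero.

For the incident pulse, let $\psi_n$ be the $n$-th harmonic of the transform of $\ui$, and put $z=\eps s_n$. Then $(z^2-\Delta)\psi_n=0$ in $B$. The harmonics of the scattered field decay at infinity, so
$$b_s(\hat u,v)=\sum_n\langle(\partial_r+\Lambda(z))\psi_n,v_n\rangle_{\partial B}.$$
Let $\mathcal H\psi$ be equal to $\psi$ in $D$, and harmonic and decaying outside $D$. The sequence $W_n=\psi_n-\mathcal H\psi_n$ vanishes in $D$. By Green's formula, $\hat u-W$ solves $b_s(\hat u-W,v)=F_s(v)$, where
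$$F_s(v)=\sum_n\Big[\int_D(\nabla\psi_n\cdot\nabla\bar v_n+z^2\psi_n\bar v_n)\,dx+e_z(\mathcal H\psi_n,v_n)\Big].$$
This family is holomorphic on $\Sigma$ and has the stated shift property. By Taylor's formula, for every $j$,
$$\psi_n=\hat g_n+\eps\,x\cdot\big(\widehat{\nabla_yU}(0)\big)_n+O(\eps^2\jn^{-j})\quad\text{in }H^1(B).$$
With \eqref{E3}, this gives the first condition in \eqref{adm}.

For mean-free $w$, the value $e_0(\mathcal H\psi_n,w_n)$ depends only on $w_n|_D$. By \eqref{E3} and \eqref{poinc}, the $n$-th term of $F_s(w)$ is therefore $O(\eps\jn^{-j}|w_n|_\sharp)$ for every $j$. This is the second condition.

For $v_n=V_i$, the integral over $D$ is $O(\eps^2\jn^{-j})$. Since $\mathcal H1=\sum_lV_l$, we also have
$$e_0(\mathcal H1,V_i)=q_i,\qquad\dot e(\mathcal H1,V_i)=\frac{q_i}{4\pi}\sum_lq_l,\qquad e_0(\mathcal Hx,V_i)=P_i .$$
By \eqref{E3}, the $n$-th term equals the $n$-th harmonic of $\hat f_i$ from \eqref{force}, up to $O(\eps^2\jn^{-j})$. This is the third condition. \qed

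\subsection{Proof of Lemma \ref{L:ext}}\label{s:ext}

Only case (F) needs an argument. With $W$ as in the definition of $\Lambda$,
$$\langle\Lambda(z)\varphi,\varphi\rangle_{\partial B}=\int_{|x|>R}\big(|\nabla W|^2+z^2|W|^2\big)dx,$$
which gives \eqref{E2}.

On spherical harmonics of degree $\ell$, the operator $\Lambda(z)$ is multiplication by a rational function $\Lambda_\ell(z)$. This function has no pole in $\Re z\ge0$, and $\Lambda_\ell(z)-z\to1/R$ at infinity. On the imaginary axis, the bounds for Hankel functions in \cite[Theorem 2.6.1]{Ne} read
$$1\le R\,\Re\Lambda_\ell(z)\le\ell+1,\qquad|\Im\Lambda_\ell(z)|\le|z| .$$
Apply the maximum principle to $\Re(\Lambda_\ell(z)-z)$ and to $\Lambda_\ell(z)/(z+(\ell+1)/R)$. For $\Re z\ge0$, we obtain
$$\Re\Lambda_\ell(z)\ge1/R,\qquad|\Lambda_\ell(z)|\le\sqrt2\,\big|z+(\ell+1)/R\big| .$$
The first bound gives \eqref{E1}. The second shows that $\Lambda(z):H^{1/2}(\partial B)\to H^{-1/2}(\partial B)$ is holomorphic, with norm at most $C(1+|z|)$. This gives \eqref{E3} for $|z|$ bounded away from zero.

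Near $z=0$, represent $W$ as a single-layer potential with kernel $e^{-z|x-x'|}/(4\pi|x-x'|)$. The boundary operators are entire in $z$, and the single-layer operator is invertible at $z=0$. So $\Lambda$ extends holomorphically to a disc around $0$. The derivative of the kernel at $z=0$ is a constant, so $\Lambda_\ell'(0)=0$ for $\ell\ge1$, while $\Lambda_0(z)=z+1/R$. Hence the derivative of $e_z$ at $0$ is $\dot e$, and \eqref{E3} follows. \qed

\end{document}
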